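# Jakubowski's S topology is neither regular nor linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The S topology on the Skorokhod space was introduced in 1997, and it has remained open whether it is regular and whether it is a vector topology. We prove that it is neither. We also show that its completely regular modification is not a vector topology, and we identify the finest group topology below S. The method iterates Banakh's diagonal argument for groups containing a Fréchet–Urysohn fan. It also answers a question of Cass and Turner on unparameterised rough paths and a question of Brazas and Fabel on fundamental groups.

## 1. Introduction

Let $\mathbb D$ be the space of real càdlàg functions on $[0,1]$. Jakubowski [J97] defined a sequential topology $S$ on $\mathbb D$, weaker than Skorokhod's $J_1$, in which relative compactness is equivalent to bounds on the supremum and on the numbers of upcrossings. It is used for limit theorems for semimartingales, in homogenization and in martingale optimal transport.

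**What was known.** The topology $S$ is Hausdorff, and addition is sequentially continuous. Jakubowski [J18] constructed a locally convex topology $\Sigma\subset S$ with the same convergent sequences. He asked whether $S=\Sigma$ (Question 3.7) and whether addition is $S$-continuous (Section 4).

Because regularity was unknown, [K] and [CKPS] worked with the topology $S^*$ generated by the $S$-continuous real functions. It satisfies $\Sigma\subset S^*\subset S$. Kiiski [K, Remark 5.3] noted that $S^*=S$ if $S$ is regular or linear. In October 2026, Jakubowski [J26] wrote that it remains unknown whether $S$ is "completely regular or even regular".

We settle these questions.

**Theorem 1.**

(a) *The space $(\mathbb D,S)$ is not regular.*

(b) *Addition is not jointly continuous in any topology between $S^*$ and $S$, these two included.*

(c) *$\Sigma$ is the finest topology contained in $S$ that makes $(\mathbb D,+)$ a topological group.*

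*Consequently $\Sigma\subsetneq S^*\subsetneq S$.*

The argument for (a) solves two further problems.

Let $\mathcal C_p$ be the space of weakly geometric $p$-rough paths in $\mathbb R^d$ modulo tree-like equivalence, with the quotient of the $p$-variation topology. Cass and Turner proved that it is Hausdorff and not metrizable. They asked whether it is completely regular, for $p=1$ in [CT1] and for general $p$ in [CT2]. That property is a hypothesis in results on expected signatures.

**Theorem 2.** *For all $d\ge2$ and $1\le p<\infty$, the space $\mathcal C_p$ is not regular. In particular, it is neither completely regular nor a topological group.*

Let $\pi_1^{qtop}(Y)$ be the fundamental group of $Y$ with the quotient topology from the loop space. Fabel [F] proved that its multiplication is discontinuous when $Y$ is the Hawaiian earring. For compact metric $Y$, Brazas and Fabel [BF] proved that $T_3$ implies $T_4$ in this group. They posed as "a fundamental open question" whether $T_1$ implies $T_4$. It does not.

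**Theorem 3.** *For the Hawaiian earring $\mathbb E$, the Hausdorff space $\pi_1^{qtop}(\mathbb E)$ is not regular.*

**The method.** Banakh [B] considers two double sequences in a group:

- a metric fan $u_{n,m}$, which is small for large $n$ but leaves every compact set as $m\to\infty$;
- a Fréchet–Urysohn fan $w_{n,m}$, which tends to the identity as $m\to\infty$ but leaves every compact set as $n\to\infty$.

Suitable products of these points form a closed set, because compactness bounds first $n$ and then $m$. Continuity of multiplication would force this set to accumulate at the identity.

Banakh's theorems assume normality, so we use his argument rather than his statements. It gives Theorem 1(b). To disprove regularity, we chain infinitely many fans, so that the index $m$ of each fan is the index $n$ of the next. A related precedent is Schröder's theorem [S] that the sequential topology on $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular.

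## 2. A criterion for non-regularity

Let $\mathbb N=\{1,2,\dots\}$. The letter $\sigma$ denotes a finite or infinite sequence in $\mathbb N$, of length $|\sigma|$, and $\alpha$ always denotes an infinite one. We set $\sigma(0)=1$. We write $\sigma^\frown m$ for a finite $\sigma$ extended by $m$, and $\alpha|k$ for the first $k$ terms of $\alpha$. The notation $\sigma_j\to\alpha$ means that, for each $k$, the sequence $\sigma_j$ begins with $\alpha|k$ for all large $j$.

A family $\mathcal L$ of convergent sequences in a space $X$ *determines the topology* if every set that contains the limits of all its sequences from $\mathcal L$ is closed. For example, if $X$ is a quotient of a metric space $M$, then the images of the convergent sequences of $M$ determine the topology.

**Lemma 4.** *Let $X$ be a Hausdorff space whose topology is determined by $\mathcal L$. Suppose that points $x_\sigma\in X$ satisfy:*

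- **(T1)** *$x_{\sigma^\frown m}\to x_\sigma$ as $m\to\infty$, for every finite $\sigma$;*
- **(T2)** *$x_{\sigma_j}\to x_\alpha$ whenever $\sigma_j\to\alpha$;*
- **(T3)** *if $(x_{\alpha_j})_j\in\mathcal L$, then $\sup_j\alpha_j(k)<\infty$ for every $k$;*
- **(T4)** *$x_\alpha\neq x_\emptyset$ for every $\alpha$.*

*Then $F=\{x_\alpha:\alpha\in\mathbb N^{\mathbb N}\}$ is closed, does not contain $x_\emptyset$, and meets the closure of every neighbourhood of $x_\emptyset$. Hence $X$ is not regular.*

*Proof.* Let $(x_{\alpha_j})\in\mathcal L$ have limit $x$. By (T3) and a diagonal argument, a subsequence of $(\alpha_j)$ converges to some $\alpha$. By (T2) and uniqueness of limits, $x=x_\alpha\in F$. So $F$ is closed, and $x_\emptyset\notin F$ by (T4).

Let $U$ be an open set containing $x_\emptyset$. If $\sigma$ is finite and $x_\sigma\in U$, then (T1) gives $m$ with $x_{\sigma^\frown m}\in U$. By recursion there is $\alpha$ with $x_{\alpha|k}\in U$ for all $k$. By (T2), $x_\alpha\in\overline U\cap F$. ∎

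## 3. The S topology

### 3.1. Definitions and elementary facts

Let $\mathbb V\subset\mathbb D$ consist of the functions of bounded variation. We identify $v\in\mathbb V$ with the signed measure $dv$ on $[0,1]$ given by $dv([0,t])=v(t)$. Thus $\mathbb V=C[0,1]^*$. Write $v_j\Rightarrow v$ for weak\* convergence.

Following [J97], write $x_j\to_S x$ if for every $\varepsilon>0$ there are $v_j,v\in\mathbb V$ such that
$$\|x_j-v_j\|_\infty\le\varepsilon\ \text{ for all }j,\qquad \|x-v\|_\infty\le\varepsilon,\qquad v_j\Rightarrow v. \tag{1}$$
A set is $S$-closed if and only if it is closed under $\to_S$. Hence these sequences determine $S$, and a real function that is continuous along them is $S$-continuous.

The topology $\Sigma$ is generated by the seminorms $|x(1)|$ and
$$\rho_{\mathcal A}(x)=\sup_{A\in\mathcal A}\Big|\int_0^1x\,dA\Big|.$$
Here $\mathcal A$ ranges over the relatively compact subsets of $C[0,1]$ whose members vanish at $0$ and have uniformly bounded variation. We use the inclusion $\Sigma\subset S$ from [J18, Remark 3.6].

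For $\eta>0$, let $N_\eta(x)$ be the largest $n$ for which there are times $t_1<t_2\le t_3<t_4\le\dots\le t_{2n-1}<t_{2n}$ with $|x(t_{2i})-x(t_{2i-1})|>\eta$ for all $i$. It is finite for each $x\in\mathbb D$.

The following facts are standard. We include the short proof.

**Lemma 5.**

(i) *Uniform convergence in $\mathbb D$ and weak\* convergence in $\mathbb V$ each imply $\to_S$.*

(ii) *If $x_j\to_S x$, then $\sup_jN_\eta(x_j)<\infty$ for every $\eta>0$. Moreover, $x_j(1)\to x(1)$ and $\|x_j-x\|_{L^1}\to0$. In particular, $S$ is Hausdorff.*

*Proof.* (i) The weak\* case is immediate. In the uniform case, choose a step function $v$ within $\varepsilon/2$ of $x$ and put $v_j=v$ for large $j$. Approximate the remaining $x_j$ by step functions.

(ii) Take $v_j,v$ as in (1). By the Banach–Steinhaus theorem, the variations of the $v_j$ are bounded by some $M$. For $\varepsilon=\eta/4$ this gives $N_\eta(x_j)\le2M/\eta$.

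Testing against the constant $1$ gives $v_j(1)\to v(1)$. By Helly's theorem, $(v_j)$ is relatively compact in $L^1$. The identity
$$\int g\,dw=g(1)w(1)-\int_0^1g'(t)w(t)\,dt\qquad(g\in C^1[0,1],\ w\in\mathbb V) \tag{2}$$
shows that its only $L^1$ limit point is $v$. Since $\varepsilon$ is arbitrary, the two convergence statements follow. Thus $S$ contains the topology of the norm $|x(1)|+\|x\|_{L^1}$. ∎

### 3.2. Proof of Theorem 1(a)

Let $I_k=[2^{-k},2^{1-k}]$. For $k,n,m\in\mathbb N$, put
$$b_{k,n,m}(t)=\Big(1-2m\operatorname{dist}\big(n2^kt,\ \mathbb Z+\tfrac12\big)\Big)^+\,\mathbf 1_{I_k}(t).$$
This continuous function consists of $n$ tents of height $1$, whose bases occupy the fraction $1/m$ of $I_k$. It vanishes at the endpoints of $I_k$, has variation $2n$, and has $L^1$ norm at most $1/m$. By (2) and the density of $C^1[0,1]$ in $C[0,1]$,
$$b_{k,n,m}\Rightarrow0\quad\text{as }m\to\infty,\text{ for fixed }k,n. \tag{3}$$

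Define
$$x_\sigma=\sum_{k=1}^{|\sigma|}2^{-k}\,b_{k,\sigma(k-1),\sigma(k)},\qquad x_\emptyset=0.$$
The series converges uniformly. Making the tents in $I_k$ thinner increases the number of tents in $I_{k+1}$.

We apply Lemma 4, taking for $\mathcal L$ the $\to_S$-convergent sequences.

**(T1)** If $|\sigma|=k-1$, then $x_\sigma\in\mathbb V$ and $x_{\sigma^\frown m}=x_\sigma+2^{-k}b_{k,\sigma(k-1),m}$. By (3), $x_{\sigma^\frown m}\Rightarrow x_\sigma$. Apply Lemma 5(i).

**(T2)** If $\sigma$ begins with $\alpha|k$, then $\|x_\sigma-x_\alpha\|_\infty\le2^{-k}$. Apply Lemma 5(i).

**(T3), (T4)** On $I_{k+1}$ the function $x_\alpha$ has $\alpha(k)$ tents of height $2^{-k-1}$. Hence $x_\alpha\ne0$ and
$$\alpha(k)\le N_{2^{-k-2}}(x_\alpha).$$
By Lemma 5(ii), the right side is bounded along any $\to_S$-convergent sequence.

Therefore $S$ is not regular. ∎

### 3.3. Proof of Theorem 1(b)

We construct an $S$-continuous function $f:\mathbb D\to[0,1]$ with $f(0)=0$ that takes the value $1$ somewhere on $U+U$, for every $S$-neighbourhood $U$ of $0$. This suffices, because $\{f<1\}$ is then an $S^*$-neighbourhood of $0$ containing no such set $U+U$.

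Banakh's two fans and their diagonal sum are
$$u_{n,m}=\tfrac1n\,b_{1,m,1},\qquad w_{n,m}=b_{2,n,m},\qquad z_{n,m}=u_{n,m}+w_{n,m}.$$
Thus $z_{n,m}$ has $n$ tents of height $1$ and $m$ tents of height $1/n$. Put
$$O_{n,m}=\{x\in\mathbb D:\ N_{1/2}(x)\ge n,\ \ N_{1/(2n)}(x)\ge m\}.$$

We claim that $O_{n,m}$ contains an $L^1$ ball in $\mathbb D$ about $z_{n,m}$, of some radius $r_{n,m}>0$. Otherwise there is a sequence $y_j\notin O_{n,m}$ converging to $z_{n,m}$ almost everywhere. For $z_{n,m}$, each of the two inequalities is witnessed by strictly increasing times, namely the left feet and the tops of the relevant tents. By continuity we may move these times slightly, to points where $y_j$ converges to $z_{n,m}$. Then $y_j\in O_{n,m}$ for large $j$, a contradiction.

Define
$$f_{n,m}(x)=\Big(1-\frac{\|x-z_{n,m}\|_{L^1}}{r_{n,m}}\Big)^+,\qquad f=\sup_{n,m}f_{n,m}.$$
Each $f_{n,m}$ is $S$-continuous and vanishes outside $O_{n,m}$. In particular $f(0)=0$. Also $f(z_{n,m})=1$.

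Suppose $x_j\to_Sx$, and let $Q=\{x,x_1,x_2,\dots\}$. By Lemma 5(ii), every $N_\eta$ is bounded on $Q$. If $O_{n,m}$ meets $Q$, the bound on $N_{1/2}$ leaves finitely many choices of $n$. For each of these, the bound on $N_{1/(2n)}$ leaves finitely many choices of $m$. So on $Q$ the function $f$ is the maximum of finitely many $f_{n,m}$, and $f(x_j)\to f(x)$. Thus $f$ is $S$-continuous.

Finally, let $U$ be an $S$-neighbourhood of $0$. By Lemma 5(i), $U$ contains $\{\|x\|_\infty\le1/n\}$ for some $n$. For this $n$ we have $u_{n,m}\in U$ for all $m$. By (3), $w_{n,m}\in U$ for some $m$. Hence $z_{n,m}\in U+U$. ∎

### 3.4. Proof of Theorem 1(c)

We use the Banach–Dieudonné theorem [DS, §V.5] in the following form. Let $E$ be a Banach space, and let $W\subset E^*$ contain $0$ and meet each closed ball in a relatively weak\* open set. Then $W$ contains the polar of a norm-compact subset of $E$.

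The topology $\Sigma$ is a group topology contained in $S$. Let $\tau\subset S$ be any group topology and let $U$ be a $\tau$-neighbourhood of $0$. We must show that $U$ is a $\Sigma$-neighbourhood of $0$.

Choose a $\tau$-open set $W\ni0$ with $W+W\subset U$. By Lemma 5(i), $W$ contains a ball $B_\varepsilon=\{\|x\|_\infty\le\varepsilon\}$. Closed balls of $\mathbb V$ are weak\* metrizable, so Lemma 5(i) also shows that $W$ meets each of them in a relatively weak\* open set. Hence $W$ contains
$$H^\circ=\Big\{v\in\mathbb V:\ \Big|\int h\,dv\Big|\le1\text{ for all }h\in H\Big\}$$
for some compact $H\subset C[0,1]$. The closed absolutely convex hull of $H$ is compact, so we may assume that $H$ is absolutely convex.

The set $C=B_\varepsilon+H^\circ$ is absolutely convex, absorbing and contained in $U$. The family
$$\mathcal A=\{h(0)-h:\ h\in H,\ \operatorname{var}(h)\le1/\varepsilon\}$$
is admissible in the definition of $\Sigma$. It is therefore enough to prove
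$$x\notin C\quad\Longrightarrow\quad \varepsilon^{-1}|x(1)|+\rho_{\mathcal A}(x)\ge1. \tag{4}$$

Let $x\notin C$. The Hahn–Banach theorem, applied to the Minkowski functional of $C$, gives a linear functional $L$ on $\mathbb D$ with $L(x)\ge1$ and $|L|\le1$ on $C$. In particular $|L(y)|\le\|y\|_\infty/\varepsilon$ for all $y$.

Regard $H$ as a subset of the algebraic dual of $\mathbb V$, with the topology of pointwise convergence. There it is compact and absolutely convex, so it equals its bipolar. Since $|L|\le1$ on $H^\circ$, there is $h\in H$ with $L(v)=\int h\,dv$ for all $v\in\mathbb V$.

It follows that $h(t)=L(\mathbf 1_{[t,1]})$, so $|h(1)|\le1/\varepsilon$. For any partition of $[0,1]$ and suitable signs,
$$\sum_i|h(t_{i-1})-h(t_i)|=L\Big(\sum_i\pm\mathbf 1_{[t_{i-1},t_i)}\Big)\le1/\varepsilon.$$
Thus $A=h(0)-h$ belongs to $\mathcal A$. The formula
$$L(y)=h(1)y(1)+\int_0^1y\,dA$$
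holds for $y=\mathbf 1_{[t,1]}$, $0\le t\le1$. These functions span a uniformly dense subspace of $\mathbb D$, so it holds for all $y\in\mathbb D$. Taking $y=x$ proves (4), and hence (c).

For the last assertion of Theorem 1, note that $S^*$ is completely regular, so $S^*\ne S$ by (a). Since $\Sigma$ is linear, $\Sigma\ne S^*$ by (b). ∎

**Remark.** The map $(x,y)\mapsto f(x+y)$ is sequentially continuous but not continuous for $S\times S$. Hence the S topology on $\mathbb R^2$-valued paths, defined in [J18] as the sequential topology of coordinatewise convergence, is strictly finer than the product topology.

## 4. Unparameterised paths: proof of Theorem 2

### 4.1. Setting

Fix $p\ge1$ and $d\ge2$. Write $\|\xi\|_{p;J}$ for the $p$-variation seminorm on an interval $J$, omitting $J$ when it is $[0,1]$. For a continuous $\xi$ of finite $p$-variation, $\|\xi\|_{p;[s,t]}^p$ is superadditive and continuous in $(s,t)$ [FV, Chapter 5].

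Let $\Omega_p$ be the space of weakly geometric $p$-rough paths on $[0,1]$ starting at the origin, with the $p$-variation metric. For $p<2$ this is just the Banach space of continuous paths of finite $p$-variation starting at $0$.

A path is *tree-like* if it factors continuously through a loop in a real tree. We write $\mathbf X\sim\mathbf Y$ if $\mathbf X$ followed by the reversal of $\mathbf Y$ is tree-like. This holds exactly when the two signatures agree [HL, BGLY]. The quotient $\mathcal C_p=\Omega_p/{\sim}$ is Hausdorff [CT1, CT2].

Let $E_p$ be the Banach space of pairs $(\xi,\zeta)$ of continuous real paths starting at $0$ with finite norm $\|\xi\|_p+\|\zeta\|_1$. We view these pairs as paths in the first two coordinates of $\mathbb R^d$. There is a continuous lift $\Lambda:E_p\to\Omega_p$ that agrees with the usual lift on paths of bounded variation.

For $p<2$, $\Lambda$ is the inclusion. In general it is the Young pairing [FV, §9.4], which is explicit here. Its coordinate over $[s,t]$ at the word $1^{a_0}2\,1^{a_1}\cdots2\,1^{a_r}$ is
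$$\int_{s<u_1<\dots<u_r<t}\ \prod_{i=0}^r\frac{(\xi(u_{i+1})-\xi(u_i))^{a_i}}{a_i!}\ d\zeta(u_1)\cdots d\zeta(u_r),$$
where $u_0=s$ and $u_{r+1}=t$. This is bounded by $\|\xi\|_{p;[s,t]}^{a_0+\dots+a_r}\|\zeta\|_{1;[s,t]}^r$. The corresponding multilinear bound and Hölder's inequality give continuity of $\Lambda$. The algebraic identities follow by approximating $\xi$ uniformly by smooth paths.

### 4.2. Two lemmas

A path in a real tree covers the geodesic between its endpoints. Applying this repeatedly shows that it visits any finite list of points of that geodesic in their order along the geodesic.

**Lemma 6.** *Let $\gamma\in E_p$ be locally injective on $[0,1)$. Let $\mathbf X\sim\Lambda\gamma$, and let $X$ be the first level of $\mathbf X$. For any $t_1<\dots<t_r$ there are $s_1<\dots<s_r$ with $X(s_i)=\gamma(t_i)$.*

*Proof.* Project the tree-like factorisation to the first level. We obtain a real tree, a continuous map $\phi$ from it to $\mathbb R^d$, and paths $\tilde X,\tilde\gamma$ in the tree with the same initial and terminal points, such that $X=\phi\circ\tilde X$ and $\gamma=\phi\circ\tilde\gamma$. In particular, $\tilde\gamma$ is locally injective on $[0,1)$.

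Suppose $\tilde\gamma(a)=\tilde\gamma(b)$ with $a<b$. The distance from $\tilde\gamma(a)$ to $\tilde\gamma(t)$ attains its maximum over $[a,b]$ at some $c\in(a,b)$. Near $c$, the path $\tilde\gamma$ parametrises a geodesic segment injectively. But along a geodesic in a real tree, the distance from a fixed point has the form $\text{const}+|u-u_0|$, which has no interior local maximum. This is a contradiction.

So $\tilde\gamma$ is injective and parametrises the geodesic between its endpoints. Hence $\tilde X$ visits $\tilde\gamma(t_1),\dots,\tilde\gamma(t_r)$ in order. ∎

**Lemma 7.** *Let $\xi$ be a continuous real path with $\|\xi\|_p<\infty$, and put $\xi^\varepsilon=\max(-\varepsilon,\min(\xi,\varepsilon))$. Then $\|\xi^\varepsilon\|_p\to0$ as $\varepsilon\downarrow0$.*

*Proof.* Let $G_l$ be the closures of the components of $\{\xi\ne0\}$. Given a partition, split each of its intervals that contains a zero of $\xi$ at its first and last zero. The middle piece has increment zero, and every other nondegenerate piece lies in some $G_l$. Therefore
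$$\|\xi^\varepsilon\|_p^p\le2^{p-1}\sum_l\|\xi^\varepsilon\|_{p;G_l}^p.$$
The $l$-th summand is at most $\|\xi\|_{p;G_l}^p$, and these bounds have finite sum. So it suffices to show that each summand tends to $0$.

Let $G_l=[a,b]$ and let $\delta>0$ be small. For small $\varepsilon$, the path $\xi^\varepsilon$ is constant on $[a+\delta,b-\delta]$. Then
$$\|\xi^\varepsilon\|_{p;G_l}\le\|\xi\|_{p;[a,a+\delta]}+\|\xi\|_{p;[b-\delta,b]},$$
and the right side tends to $0$ with $\delta$. ∎

### 4.3. The construction

As in [CT1], we use thin loops that collapse onto tree-like paths. Let $J_k=[1-2^{1-k},1-2^{-k}]$, and let $\theta_k:J_k\to[0,2\pi]$ be the increasing affine bijection. Define $\beta_{k,n,m}$ to be zero outside $J_k$, and on $J_k$ put
$$\beta_{k,n,m}(t)=2^{-k}\left(\frac{1-\cos n\theta_k(t)}{n^{1/p}},\ \frac{\sin n\theta_k(t)}{nm}\right).$$
This path runs $n$ times around an ellipse.

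Its first coordinate has range $[0,h]$, where $h=2^{1-k}n^{-1/p}$, and has total variation $2nh$. Its $p$-variation is therefore at most $(h^{p-1}\cdot2nh)^{1/p}\le2^{2-k}$. The second coordinate has total variation $2^{2-k}/m$. So the norm of $\beta_{k,n,m}$ in $E_p$ is at most $2^{3-k}$, and we may define
$$\gamma_\sigma=\sum_{k=1}^{|\sigma|}\beta_{k,\sigma(k-1),\sigma(k)}\in E_p,\qquad x_\sigma=[\Lambda\gamma_\sigma]\in\mathcal C_p.$$
We apply Lemma 4, taking for $\mathcal L$ the images of the convergent sequences of $\Omega_p$.

**(T1)** As $m\to\infty$, $\gamma_{\sigma^\frown m}$ converges in $E_p$ to a path that follows $\gamma_\sigma$ and then runs finitely many times out and back along a segment. That path has the same signature as $\gamma_\sigma$.

**(T2)** This follows from the bound $2^{3-k}$ and the continuity of $\Lambda$.

**(T4)** The path $\gamma_\alpha$ is locally injective on $[0,1)$. Indeed, inside each $J_k$ it traverses a nondegenerate ellipse, and near each junction its second coordinate is strictly increasing.

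Let $\mathbf X\sim\Lambda\gamma_\alpha$, and let $\xi$ be the first coordinate of its first level. Fix $k\ge1$ and put $n=\alpha(k)$. Lemma 6, applied to times in $J_{k+1}$, gives $s_1<t_1<\dots<s_n<t_n$ with
$$\xi(s_i)=0,\qquad\xi(t_i)=2^{-k}n^{-1/p}. \tag{5}$$
In particular, $\mathbf X$ is not constant, so $x_\alpha\ne x_\emptyset$.

**(T3)** Let $\mathbf X_j\to\mathbf X$ in $\Omega_p$, with $\mathbf X_j\sim\Lambda\gamma_{\alpha_j}$. The first coordinates $\xi_j,\xi$ of their first levels satisfy
$$\|\xi_j-\xi\|_\infty\le\delta_j:=\|\xi_j-\xi\|_p\to0.$$
Suppose that, for some $k$, $n_j=\alpha_j(k)\to\infty$ along a subsequence, and pass to that subsequence.

Fix $\varepsilon>0$. At the times given by (5) for $\xi_j$, we have $|\xi|\le2^{-k}n_j^{-1/p}+\delta_j$. For large $j$ this is at most $\varepsilon$, so $\xi^\varepsilon=\xi$ at those times. By Minkowski's inequality,
$$\|\xi^\varepsilon\|_p\ge\Big(\sum_{i=1}^{n_j}|\xi(t_i)-\xi(s_i)|^p\Big)^{1/p}\ge2^{-k}-\delta_j.$$
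Hence $\|\xi^\varepsilon\|_p\ge2^{-k}$ for every $\varepsilon>0$, contradicting Lemma 7.

So $\mathcal C_p$ is not regular. Since topological groups are regular, it is not a topological group. ∎

## 5. The Hawaiian earring: proof of Theorem 3

The earring $\mathbb E$ is a planar union of a sequence of circles that meet only at a point $o$ and have diameters tending to $0$. The group $\pi_1^{qtop}(\mathbb E)$ is a quotient of the space of loops at $o$ with the uniform metric. It is Hausdorff, as it is for every planar set [BF, §3.2]. Take for $\mathcal L$ the images of uniformly convergent sequences of loops. As in [F], we control such sequences by counting oscillations.

Label the circles, without repetition, as $A_k$ and $B_{k,m}$ for $k,m\in\mathbb N$. Let $a_k$ and $b_{k,m}$ now denote loops going once around them. For $k\le|\sigma|$, let the loop $\ell_\sigma$ traverse
$$a_k^{\sigma(k-1)},\qquad b_{k,\sigma(k)},\qquad a_k^{-\sigma(k-1)}$$
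on the three successive thirds of $J_k$. Elsewhere let it equal $o$. Put $x_\sigma=[\ell_\sigma]$.

Only finitely many circles have diameter above any given positive number. So the diameters of $A_k$ and $B_{k,m}$ tend to $0$ as $k\to\infty$, uniformly in $m$. This proves that $\ell_\sigma$ is continuous and that **(T2)** holds.

If $|\sigma|=k-1$, then $\ell_{\sigma^\frown m}$ converges uniformly, as $m\to\infty$, to the loop obtained by making the middle third of $J_k$ constant. That loop is homotopic to $\ell_\sigma$. This proves **(T1)**.

Fix $k$, and fix distinct points $c,c'\in A_{k+1}\setminus\{o\}$ that $a_{k+1}$ visits in this order. Let $\ell$ be any loop representing $x_\alpha$, and put $n=\alpha(k)$. Let $r$ be the retraction onto the figure eight $A_{k+1}\cup B_{k+1,\alpha(k+1)}$ that collapses all other circles to $o$. Then $r\circ\ell$ represents the reduced word $a^nba^{-n}$ in the two free generators.

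Lift $r\circ\ell$ to the universal cover of the figure eight, which is a tree. The geodesic between the endpoints of the lift begins with $n$ edges covering $A_{k+1}$. Also $r^{-1}(c)=\{c\}$ and $r^{-1}(c')=\{c'\}$. Hence there are times
$$s_1<t_1<\dots<s_n<t_n\quad\text{with}\quad\ell(s_i)=c,\quad\ell(t_i)=c'.$$
In particular $\ell$ is not constant, which proves **(T4)**.

A uniformly convergent sequence of loops is equicontinuous. So there is $\delta>0$ such that each of its members needs time at least $\delta$ to pass from $c$ to $c'$. If these loops represent $x_{\alpha_j}$, then $\alpha_j(k)\le1/\delta$ for all $j$. This proves **(T3)**, and Lemma 4 completes the proof. ∎
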